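\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LR}{\operatorname{LR}}
\newcommand{\Horn}{\operatorname{Horn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Off-diagonal components and Horn inequalities]
{Off-diagonal components, Jordan algebras,\\ and Horn inequalities}
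\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 15A42. Secondary 17C20, 32M15, 14M15, 53D20.}

\begin{abstract}
For every compact irreducible Hermitian symmetric space, we determine the
singular values of the off-diagonal components of the elements of an
adjoint orbit. In all types, including $E_6$ and $E_7$, the answer is
Horn's list of inequalities for $r$ by $r$ matrices, where $r$ is the rank
of the space. The same method characterizes the eigenvalues of the
Hermitian part of a complex, or complex symmetric, matrix with given
singular values.
\end{abstract}

\maketitle

\section*{Introduction}

Write a Hermitian matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$
in block form, with an off-diagonal block $X$ of size $p$ by $n-p$, where
$2p\le n$. Li and Poon \cite{LP} found all the constraints on the singular
values of $X$: they are Horn inequalities for matrices of size $p$. Fomin,
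Fulton, Li and Poon \cite{FFLP} built on this to treat the case in which
only the singular values of the large matrix are known.

This block form is the grading of $\mathfrak{sl}_n$ attached to a
Grassmannian. Each compact irreducible Hermitian symmetric space gives a
similar grading of a simple Lie algebra $\g$, and the off-diagonal component
of a Hermitian element of $\g$ has singular values $s_1\ge\dots\ge s_r$,
where $r$ is the rank of the space. One would expect the constraints on
these numbers to involve the Schubert calculus of $\g$. We show that they
can always be stated with ordinary Littlewood--Richardson coefficients. To
an adjoint orbit we attach two explicit sequences $a$ and $b$ of length $r$,
and we prove that the possible singular values are the solutions of
\[
2\sum_{k\in K}s_k\le\sum_{i\in I}a_i+\sum_{j\in J}b_j ,
\]
where $(I,J,K)$ runs over Horn's triples of subsets of $\{1,\dots,r\}$. For
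$E_7$ there are thirteen such inequalities.

The main step is a reduction, uniform in the type, to a problem about
Euclidean Jordan algebras. It combines Brockett's double bracket flow
\cite{Br} with the scaling argument of \cite{LP}. We also use the solution
of Horn's problem \cite{Kl,KT}, its version for majorized matrices
\cite{Fu2}, the real convexity theorem of O'Shea and Sjamaar \cite{OS}, and
a lemma from \cite{FFLP}. In Section~\ref{sec:more} we apply the method to
two further families of Grassmannians and to the Hermitian part of a matrix.

These results extend \cite{LP} and \cite{FFLP}, but they fall short of the
central open problem in this area, the saturation conjecture of Kapovich
and Millson \cite{KM}. In the exceptional types our consequence for tensor
products is proved only up to dilation. We also do not treat all
non-Hermitian symmetric spaces; see Remark~\ref{rem:even}.

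\section{Singular values of off-diagonal components}

\begin{definition}
To a set $I=\{i_1<\dots<i_m\}$ associate the partition
$(i_m-m,\dots,i_1-1)$. Let $\LR^r_m$ be the set of triples $(I,J,K)$ of
$m$-element subsets of $\{1,\dots,r\}$ whose partitions $\alpha,\beta,\nu$
satisfy $c^{\nu}_{\alpha\beta}>0$. For weakly decreasing
$a,b\in\mathbb R^r$, let $\Horn(a,b)$ be the set of decreasingly ordered
spectra of sums $A+B$ of Hermitian matrices with spectra $a$ and $b$.
\end{definition}

Consider, for a weakly decreasing $t\in\mathbb R^r$, the inequalities
\begin{equation}\label{eq:horn}
\sum_{k\in K}t_k\le\sum_{i\in I}a_i+\sum_{j\in J}b_j,
\qquad (I,J,K)\in\LR^r_m,\quad 1\le m\le r .
\end{equation}
By \cite{Kl,KT} (see \cite{Fu1}), $t\in\Horn(a,b)$ if and only if these
hold, with equality for $m=r$. By \cite{Fu2}, they hold if and only if
there are Hermitian matrices $A,B,C$ with spectra $a,b,t$ and $C\le A+B$.
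In both statements the matrices can be taken real.

\subsection{Main result}

Let $\g$ be a complex simple Lie algebra and let $U$ be a compact form of
its adjoint group. The elements of $\cH=\sqrt{-1}\Lie U$ are called
\emph{Hermitian}, and $x\mapsto x^*$ is the conjugate-linear map of $\g$
that fixes $\cH$. Choose a maximal abelian subspace $\ft\subset\cH$ and a
system of positive roots. We normalize the invariant form
$\langle\ ,\ \rangle$ so that long roots have squared length~$2$, and use it
to identify $\ft$ with its dual. For dominant $\lambda\in\ft$, put
$\cO_\lambda=U\cdot\lambda$.

A compact irreducible Hermitian symmetric space is given by a fundamental
coweight $z$ such that $\ad z$ has eigenvalues $0$ and $\pm1$. Write
$\g=\g_{-1}\oplus\g_0\oplus\g_1$ for its eigenspaces. Let $\sigma$ be the
inner involution that is $1$ on $\g_0$ and $-1$ on $\g_{\pm1}$, and let
$\p=\{X\in\cH\mid\sigma X=-X\}$. The \emph{off-diagonal component} of
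$Z\in\cH$ is
\[
\pi(Z)=\tfrac12(Z-\sigma Z)\in\p .
\]

Let $\gamma_1,\dots,\gamma_r$ be Harish-Chandra's strongly orthogonal
roots: $\gamma_k$ is the highest root of $\g_1$ that is strongly orthogonal
to its predecessors. These roots are long. Choose root vectors $e_k$ with
$[e_k,e_k^*]=\gamma_k$, and put $c_k=e_k+e_k^*$. Under the stabilizer of $z$
in $U$, each $X\in\p$ is conjugate to exactly one element $\sum s_kc_k$ with
$s_1\ge\dots\ge s_r\ge0$. The $s_k$ are the \emph{singular values} of $X$.

The following table lists all pairs $(\g,z)$ up to isomorphism, and defines
two weakly decreasing sequences $a,b\in\mathbb R^r$ in terms of $\lambda$.
We number simple roots $\alpha_i$ and fundamental coweights $\omega_i$ as in
Bourbaki.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}
\g& z& r& \text{the sequences $a$ and $b$}\\ \hline
\mathfrak{sl}_n&\omega_p\ (2p\le n)&p&
 a_i=\lambda_i,\quad b_j=-\lambda_{n+1-j}\\
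\mathfrak{sp}_{2n}&\omega_n&n& a_i=\lambda_i,\quad b_j=\lambda_j\\
\mathfrak{so}_{2n}&\omega_n&\lfloor n/2\rfloor&
 a_i=\lambda_{2i-1},\quad b_j=\lambda_{2j}\\
\mathfrak{so}_{N}&\omega_1&2&
 a=(\lambda_2,-\delta),\quad b=(\lambda_1,\lambda_1-\lambda_2+\delta)\\
E_6&\omega_1&2& a=([234],0),\quad b=([245]+[13456],[13456])\\
E_7&\omega_7&3& a=([1234]+[3456],\,[3456],\,0),\\
&&& b=([1345]+[2456]+[7],\,[2456]+[7],\,[7])
\end{array}
\]
In the classical rows the $\lambda_i$ are the usual coordinates; for
$\mathfrak{so}_{2n}$ the last one may be negative. In the fourth row
$N\ge5$, and $\delta=|\lambda_{N/2}|$ for even $N$, while $\delta=0$ for odd
$N$. In the exceptional rows $[ij\cdots]$ stands for
$(\alpha_i+\alpha_j+\cdots)(\lambda)$. In every row,
\begin{equation}\label{eq:diag}
a_k+b_k=\gamma_k(\lambda).
\end{equation}

\begin{theorem}\label{th:main}
Let $\lambda\in\ft$ be dominant, and let $s_1\ge\dots\ge s_r\ge0$. The
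following are equivalent:
\begin{itemize}
\item[(a)] Some $Z\in\cO_\lambda$ has an off-diagonal component with
singular values $s_1,\dots,s_r$.
\item[(b)] The element $2\sum s_kc_k$ is a difference of two elements of
$\cO_\lambda$.
\item[(c)] There are Hermitian $r$ by $r$ matrices $A,B,C$ with spectra
$a,b,s$ such that $2C\le A+B$.
\item[(d)] For all $m\le r$ and all $(I,J,K)\in\LR^r_m$,
\begin{equation}\label{eq:main}
2\sum_{k\in K}s_k\le\sum_{i\in I}a_i+\sum_{j\in J}b_j .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In particular, if a list of singular values occurs for $\cO_\lambda$, then
so does every list that is termwise smaller. This is not a general property
of symmetric spaces; see Remark~\ref{rem:even}.
\end{remark}

\begin{corollary}\label{cor:tensor}
Suppose that $\g$ is simply laced. Let $\lambda$ be a dominant integral
weight, and let $\nu=\sum t_k\gamma_k$ with integers
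$t_1\ge\dots\ge t_r\ge0$. Then $V_{N\nu}$ occurs in
$V_{N\lambda}\otimes V_{N\lambda}^*$ for some $N\ge1$ if and only if $t$
satisfies \eqref{eq:horn}.
\end{corollary}

\begin{proof}
Occurrence for some $N$ is equivalent to $\nu\in\cO_\lambda-\cO_\lambda$;
see \cite{BS}. The element $\nu$ is conjugate to $\sum t_kc_k$, so
(b)$\Leftrightarrow$(d) applies.
\end{proof}

One may take $N=1$ in type $A$ by \cite{KT}, and in type $D$ by the recent
preprint \cite{OAI}. We make no such claim for $E_6$ and $E_7$.

\subsection{Earlier results and examples}

For $\mathfrak{sl}_n$, the equivalence of (a), (c) and (d) is the theorem of
Li and Poon, in the form \cite[Theorem~1.7]{FFLP}. The equivalence of (a)
and (b) is a case of the following known fact.

\begin{proposition}[O'Shea--Sjamaar]\label{pr:OS}
Let $\sigma$ be an involution of a compact connected Lie group, let $\p$ be
the space of Hermitian elements on which $\sigma=-1$, and let $\cO$ be an
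adjoint orbit of Hermitian elements. Then
\[
\{Z-\sigma Z\mid Z\in\cO\}=(\cO-\sigma\cO)\cap\p .
\]
\end{proposition}

This is the real convexity theorem of \cite{OS}, applied to
$\cO\times(-\sigma\cO)$ with the involution
$(A,B)\mapsto(-\sigma B,-\sigma A)$. Paradan \cite{Pa} used that theorem to
describe several cones of eigenvalues and singular values, among them the
cone of \cite[Problem~1.15]{FFLP}. Proposition~\ref{pr:OS} presents our cone
as a slice of the eigencone of $\g$. As noted in \cite{Pa}, the resulting
description for $\mathfrak{sl}_n$ is less precise than that of
\cite{LP,FFLP}. The content of Theorem~\ref{th:main} is that the smaller
system \eqref{eq:main} suffices in every Hermitian type.

\begin{example}
For $(\mathfrak{so}_{2n},\omega_n)$, the Hermitian elements are the matrices
\[
Z=\begin{bmatrix}P&X\\X^*&-\bar P\end{bmatrix},\qquad P=P^*,\quad X=-X^T .
\]
The orbit $\cO_\lambda$ is that of $\diag(\lambda,-\lambda)$, and each $s_k$
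appears twice among the ordinary singular values of $X$. For $n=4$ the
conditions are
\begin{gather*}
2s_1\le\lambda_1+\lambda_2,\qquad
2s_2\le\min(\lambda_1+\lambda_4,\ \lambda_2+\lambda_3),\\
2(s_1+s_2)\le\lambda_1+\lambda_2+\lambda_3+\lambda_4 .
\end{gather*}
The orbits of $(1,1,1,1)$ and $(1,1,1,-1)$ have the same eigenvalues. The
first allows $s=(1,1)$, while the second forces $s_2=0$.
\end{example}

\begin{example}
For $E_7$ and $\lambda=\omega_2$ we have $a=(1,0,0)$ and $b=(1,1,0)$. The
thirteen inequalities reduce to $2s_2\le1$ and $s_1+s_3\le1$.
\end{example}

\subsection{Reduction to a Jordan algebra}\label{sec:jordan}

Put $c=c_1+\dots+c_r$, and let $\fa$ be the real span of the $c_k$. Let
$L\subset U$ and $\cL\subset\cH$ be the centralizers of $c$, let $M$ be the
identity component of $L^\sigma$, and put $\cJ=\cL\cap\p$. We recall some
standard structure theory from \cite{Mo,KW,FK}. The word ``commute'' always
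refers to the Lie bracket.

\begin{itemize}
\item[(J1)] The weights of $\fa$ in $\g$ are among $0$, $\pm\epsilon_k$,
$\pm2\epsilon_k$ and $\pm\epsilon_k\pm\epsilon_l$ $(k\ne l)$, where
$\epsilon_k(c_l)=\delta_{kl}$. The element $\gamma_1+\dots+\gamma_r$ is
dominant.
\item[(J2)] The space $\cJ$ is a Euclidean Jordan algebra with unit $c$ and
Jordan frame $c_1,\dots,c_r$, on which $M$ acts by automorphisms. Every
commuting subset of $\cJ$ is $M$-conjugate to a subset of $\fa$. Each
element is $M$-conjugate to a unique $\sum x_kc_k$ with
$x_1\ge\dots\ge x_r$, and the $x_k$ are its \emph{eigenvalues}.
\item[(J3)] The elements with nonnegative eigenvalues form a self-dual cone
$\cJ_+$. Write $S\le X$ if $X-S\in\cJ_+$. Each eigenvalue is monotone for
this order \cite{Hi}.
\item[(J4)] For an idempotent $f$, let $\cJ_f$ be the Peirce subalgebra with
unit $f$. The elements of $\cJ$ that commute with $f$ form
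$\cJ_f\oplus\cJ_{c-f}$, and $[\cJ_f,\cJ_{c-f}]=0$. If $y,D\in\cJ_+$ are
orthogonal and $f$ is the support of $y$, then $D\in\cJ_{c-f}$.
\end{itemize}

The element $\exp\bigl(\tfrac12\sum\theta_k(e_k-e_k^*)\bigr)$ of $U$ acts by
\begin{equation}\label{eq:rotation}
c_k\mapsto c_k\cos\theta_k+\gamma_k\sin\theta_k,\qquad
\gamma_k\mapsto\gamma_k\cos\theta_k-c_k\sin\theta_k,
\end{equation}
and fixes the part of $\ft$ orthogonal to the $\gamma_k$. When all the
angles equal $-\pi/2$, it is the Cayley transform $\kappa$, which sends
$\gamma_k$ to $c_k$. Put
\[
\cO^L_\lambda=L\cdot\kappa\lambda\subset\cO_\lambda\cap\cL .
\]
The map $\pi$ sends $\cL$ to $\cJ$, and \eqref{eq:diag} gives
\begin{equation}\label{eq:top}
2\pi(\kappa\lambda)=\sum_k(a_k+b_k)c_k .
\end{equation}

\begin{theorem}\label{th:dom}
An element $S\in\cJ_+$ belongs to $\pi(\cO_\lambda)$ if and only if
$S\le\pi(Z)$ for some $Z\in\cO_\lambda^L$.
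\end{theorem}

\begin{theorem}\label{th:jordan}
The lists of eigenvalues of the elements $2\pi(Z)$, for $Z\in\cO^L_\lambda$,
are exactly the points of $\Horn(a,b)$.
\end{theorem}

\subsection{Deduction of Theorem~\ref{th:main} from Theorems~\ref{th:dom}
and~\ref{th:jordan}}

Since $\sigma$ is inner, Proposition~\ref{pr:OS} gives
(a)$\Leftrightarrow$(b). The equivalence (c)$\Leftrightarrow$(d) is the
theorem of \cite{Fu2} quoted above. Put $S=\sum s_kc_k$.

Assume (a), so that $S\in\pi(\cO_\lambda)$. By Theorems~\ref{th:dom}
and~\ref{th:jordan} and by (J3), there is $t\in\Horn(a,b)$ with
$2s_k\le t_k$ for all $k$. Then \eqref{eq:horn} implies (d).

Assume (c), and let $t$ be the spectrum of $A+B$, so that $2s_k\le t_k$. By
Theorem~\ref{th:jordan} and (J2), there is $Z\in\cO^L_\lambda$ with
$2\pi(Z)=\sum t_kc_k$. Thus $S\le\pi(Z)$, and Theorem~\ref{th:dom}
gives~(a). \qed

\subsection{Plan of the remaining sections}

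Theorem~\ref{th:dom} is proved in Section~\ref{sec:dom}.
Theorem~\ref{th:jordan} is proved in Section~\ref{sec:classical} for
$\g\ne E_7$, and in Section~\ref{sec:cayley} for $E_7$.
Section~\ref{sec:more} contains the further applications.

\section{Proof of Theorem~\ref{th:dom}}\label{sec:dom}

Give $\g$ the Hermitian inner product $(u,v)=\langle u,v^*\rangle$. For
$y\in\cH$, the operator $\ad y$ is self-adjoint.

\begin{lemma}\label{lem:pos}
Let $y\in\cJ_+$. Then $\ad y$ is positive semidefinite on each eigenspace of
$\ad c$ with positive eigenvalue, and $\ad y\,\ad c$ is positive
semidefinite on $\g$.
\end{lemma}

\begin{proof}
By (J2) we may assume that $y=\sum y_kc_k$ with all $y_k\ge0$. By (J1), the
weights that are positive on $c$ are among $\epsilon_k$, $2\epsilon_k$ and
$\epsilon_k+\epsilon_l$. All of these are nonnegative on $y$.
\end{proof}

\subsection{Necessity}

Suppose that $S\in\pi(\cO_\lambda)$. Then the compact set
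\[
\mathcal C=\{Z\in\cO_\lambda\mid
\langle Z-S,y\rangle\ge0\text{ for all }y\in\cJ_+\}
\]
is nonempty. Choose $Z\in\mathcal C$ maximizing $\langle Z,c\rangle$. We
claim that $Z\in\cO^L_\lambda$. By the self-duality of $\cJ_+$, this will
give $S\le\pi(Z)$.

The double bracket flow $\dot Z=[[c,Z],Z]$ preserves $\cO_\lambda$. Along
it, for $y\in\cJ_+$,
\[
\tfrac{d}{dt}\langle Z,y\rangle=([c,Z],[y,Z])=(\ad y\,\ad c\,Z,\,Z)\ge0
\]
by Lemma~\ref{lem:pos}. So the forward flow preserves $\mathcal C$. For
$y=c$ the derivative is $\|[c,Z]\|^2$, and maximality gives $[c,Z]=0$.

Choose a maximal abelian subspace of $\cH$ containing $Z$ and $c$. Suppose
that one of its roots $\alpha$ satisfies $\alpha(c)>0>\alpha(Z)$. Let $e$ be
a root vector for $\alpha$, scaled so that $[e,e^*]$ is the coroot. The
reflected element $Z-\alpha(Z)[e,e^*]$ lies in $\cO_\lambda$. By
Lemma~\ref{lem:pos},
\[
\langle[e,e^*],y\rangle=([y,e],e)\ge0\qquad(y\in\cJ_+),
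\]
with strict inequality for $y=c$. The reflected element therefore lies in
$\mathcal C$ and contradicts maximality. Hence $Z$ and $c$ lie in a common
closed Weyl chamber. By (J1), some $u\in U$ sends $Z$ to $\lambda$ and $c$
to $\sum\gamma_k$. Then $\kappa u\in L$, which proves the claim.

\subsection{Sufficiency}

Suppose that $0\le S\le\pi(Z)$ for some $Z\in\cO^L_\lambda$. As in \cite{LP}
and \cite[Section~3]{FFLP}, we split the problem into blocks on each of
which $S$ is a scalar multiple of $\pi(Z)$. There the blocks come from a
tight Horn inequality; here they come from a Lagrange multiplier. For
$X\in\cJ$, let $X_f$ be its orthogonal projection to $\cJ_f$.

\begin{lemma}\label{lem:split}
There are $Z\in\cO^L_\lambda$, numbers $t_1,\dots,t_q\in[0,1]$, and pairwise
orthogonal idempotents $f_1,\dots,f_q$ with sum $c$, each commuting with
$Z$, such that $S=\sum_l t_l\,\pi(Z)_{f_l}$.
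\end{lemma}

\begin{proof}
Consider data consisting of $Z\in\cO^L_\lambda$, numbers $t_l\in[0,1]$, and
pairwise orthogonal idempotents $f_1,\dots,f_q,f$ with sum $c$, commuting
with both $Z$ and $S$, such that
\[
S_{f_l}=t_l\,\pi(Z)_{f_l}\quad(1\le l\le q),\qquad S_f\le\pi(Z)_f .
\]
Such data exist, with $q=0$ and $f=c$. Choose them so that $f$ has the
smallest possible rank, and suppose that $f\ne0$.

Let $L_f$ be the subgroup of $L$ that fixes $\cJ_{c-f}$ pointwise. It fixes
$f$ and every $f_l$. Replacing $Z$ by $gZ$ with $g\in L_f$ therefore keeps
the commutation relations, and it does not change $\pi(Z)_{c-f}$. By
compactness there is a smallest $t\in[0,1]$ such that $S_f\le t\,\pi(gZ)_f$
for some $g\in L_f$. Replace $Z$ by this $gZ$, and put $X=\pi(Z)$. If $t=0$,
then $S_f=0$, and $f$ can be added to the list of the $f_l$. This
contradicts the choice of $f$. So $t>0$, and $X_f\ge0$.

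Put $D=tX_f-S_f$. Let $T\subset\cJ_f$ be the image of the differential at
$g=1$ of the map $g\mapsto t\,\pi(gZ)_f$ on $L_f$. We claim that $D+T$ misses
the interior of the cone $\cJ_f\cap\cJ_+$ in $\cJ_f$. If $D+v$ were interior
for some $v\in T$, then so would be
\[
D+\varepsilon v+O(\varepsilon^2)
=(1-\varepsilon)D+\varepsilon\bigl(D+v+O(\varepsilon)\bigr)
\]
for small $\varepsilon>0$, and $t$ could be decreased. By separation and
self-duality, there is a nonzero $y\in\cJ_f\cap\cJ_+$ that pairs
nonpositively with all of $D+T$. Since $D\ge0$, this means
\begin{equation}\label{eq:lagrange}
\langle y,D\rangle=0,\qquad
\langle y,[\xi,Z]\rangle=0\quad\text{for all }\xi\in\Lie L_f .
\end{equation}

Write $Z=Z_0+X_f+X_{c-f}$ with $\sigma Z_0=Z_0$. The one-parameter subgroup
of $M$ generated by $\sqrt{-1}Z_0$ fixes $f$, so it preserves $\cJ_f$. Hence
\[
\xi=[y,Z]=[y,Z_0]+[y,X_f]\in\sqrt{-1}\,\cJ_f+[\cJ_f,\cJ_f].
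\]
By (J4), $\xi\in\Lie L_f$. With this $\xi$, \eqref{eq:lagrange} reads
$\|\xi\|^2=0$. Thus $y$ commutes with $Z$.

Let $f'$ be the support of $y$. Then $f'$ also commutes with $Z$. To see
this, conjugate $y$ into $\fa$. The nonzero weights of $\fa$ in the
centralizer of $c$ have the form $\epsilon_k-\epsilon_l$, and those that
vanish on $y$ vanish on $f'$. It follows that
$X_f\in\cJ_{f'}\oplus\cJ_{f-f'}$. By \eqref{eq:lagrange} and (J4), we have
$D\in\cJ_{f-f'}$. Since $S_f=tX_f-D$, the element $S$ commutes with $f'$,
and
\[
S_{f'}=tX_{f'},\qquad S_{f-f'}\le tX_{f-f'}\le X_{f-f'} .
\]
We can now add $f'$ to the list and replace $f$ by $f-f'$. This contradicts
the choice of $f$.
\end{proof}

Take the data given by Lemma~\ref{lem:split}. After conjugating by $M$, we
may assume that $\pi(Z)$ and all the $f_l$ lie in $\fa$. Write
$Z=Z_0+\sum x_kc_k$ with $\sigma Z_0=Z_0$, and let $l(k)$ be the index for
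which $c_k$ is a summand of $f_{l(k)}$. Choose angles $\theta_l$ with
$\cos\theta_l=t_l$, and put
\[
u=\exp\Bigl(\tfrac12\sum_l\theta_l[z,f_l]\Bigr)
 =\exp\Bigl(\tfrac12\sum_k\theta_{l(k)}(e_k-e_k^*)\Bigr).
\]
The element $Z_0$ commutes with $z$ and with each $f_l$, so $u$ fixes it. By
\eqref{eq:rotation},
\[
\pi(uZ)=\sum_k t_{l(k)}x_kc_k=S .
\]
This completes the proof of Theorem~\ref{th:dom}. \qed

\section{Matrix algebras and spin factors}\label{sec:classical}

We now prove Theorem~\ref{th:jordan} for the first five rows of the table.
Throughout, $t$ is the list of eigenvalues of $2\pi(Z)$, for
$Z\in\cO^L_\lambda$. The function $\langle Z,c\rangle=\sum t_k$ is constant
on $\cO^L_\lambda$, so \eqref{eq:top} gives
\begin{equation}\label{eq:trace}
\sum t_k=\sum a_i+\sum b_j .
\end{equation}

\subsection{Complex and real matrices}

For $\mathfrak{sl}_n$, an element of $\cO^L_\lambda$ acts on the eigenspaces
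of $c$ with eigenvalues $1$ and $-1$ by matrices $A$ and $-B$, where $A$ and
$B$ are arbitrary Hermitian matrices with spectra $a$ and $b$. Its
off-diagonal block is $\frac12(A+B)$, padded with zeros. So the assertion is
the definition of $\Horn(a,b)$.

For $\mathfrak{sp}_{2r}$, we have
$c=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. The space
$\cL$ consists of the Hermitian matrices
$\left[\begin{smallmatrix}P&X\\X&P\end{smallmatrix}\right]$ with $X$ real
and $P$ purely imaginary. Such a matrix lies in $\cO^L_\lambda$ exactly when
$H=X+P$ has spectrum $\lambda$, and $2X=H+\bar H$. Proposition~\ref{pr:OS},
for the unitary group with complex conjugation, shows that the spectra of
these matrices fill $\Horn(\lambda,\lambda)$. This use of \cite{OS} follows
\cite{Pa}.

\subsection{Quaternionic matrices}

Here we need the following result.

\begin{lemma}[{\cite[Lemma~1.18]{FFLP}}]\label{lem:FFLP}
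For $(I,J,K)\in\LR^r_m$, put $F=(2I-1)\cup 2J$ and $G=(2K-1)\cup 2K$. Then
$(F,F,G)\in\LR^{2r}_{2m}$.
\end{lemma}

Consider $(\mathfrak{so}_{2n},\omega_n)$. If $n$ is odd, then $\cL$ is the
sum of the corresponding space for $n-1$ and a central line fixed by
$\sigma$. So we may assume that $n=2r$. In a suitable basis,
\[
c=\begin{bmatrix}0&\Omega\\\Omega^T&0\end{bmatrix},\qquad
\Omega=\begin{bmatrix}0&1_r\\-1_r&0\end{bmatrix}.
\]
An element
$\left[\begin{smallmatrix}P&X\\X^*&-\bar P\end{smallmatrix}\right]$ of
$\cO^L_\lambda$ is determined by its restriction $H=P+X\Omega^T$ to the
$1$-eigenspace of $c$. This is an arbitrary Hermitian matrix with spectrum
$\lambda_1,\dots,\lambda_{2r}$. Put $H^\sharp=\Omega\bar H\Omega^T$. Then
$H+H^\sharp=2X\Omega^T$, and this matrix has spectrum
$t_1,t_1,\dots,t_r,t_r$.

The Horn inequality for $H+H^\sharp$ with the triple $(F,F,G)$ of
Lemma~\ref{lem:FFLP} is twice the inequality \eqref{eq:horn} for $(I,J,K)$.
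Together with \eqref{eq:trace}, this shows that $t\in\Horn(a,b)$.
Conversely, if $A$ and $B$ have spectra $a$ and $b$, then $H=A\oplus\bar B$
has spectrum $\lambda$, and $H+H^\sharp=(A+B)\oplus\overline{(A+B)}$.

\subsection{Spin factors}

In the fourth and fifth rows, $r=2$. The semisimple part of $\Lie L$ is
$\mathfrak{so}(d)$, with $d=N-2$ or $d=8$, and the subalgebra fixed by
$\sigma$ is $\mathfrak{so}(d-1)$. View the component of $Z$ in this factor
as $\sqrt{-1}$ times a real skew-symmetric matrix $R$. Then
$t_1-t_2=2\|Rv\|$, where $v$ is a unit vector fixed by $SO(d-1)$. As $R$ runs
over its orbit, $\|Rv\|$ takes every value between the smallest singular
value $\mu_-$ of $R$ and the largest one $\mu_+$, and no others.

For $\mathfrak{so}_N$ we have $\mu_+=\lambda_2$ and $\mu_-=\delta$. For
$E_6$, the factor $\mathfrak{so}(8)$ has simple roots
$\alpha_2,\alpha_4,\alpha_3,\alpha_5$, and
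$\gamma_1-\gamma_2=2\alpha_2+2\alpha_4+\alpha_3+\alpha_5$. So $\alpha_3$ and
$\alpha_5$ are the spin nodes, and the numbers $\mu_+\pm\mu_-$ are $[234]$
and $[245]$. In both cases $\mu_+\pm\mu_-$ are the two gaps $a_1-a_2$ and
$b_1-b_2$, in some order. Thus $t_1-t_2$ ranges from the difference of these
gaps to their sum. With \eqref{eq:trace}, this is the description of
$\Horn(a,b)$ for $r=2$.

\section{Geometry of the Cayley plane}\label{sec:cayley}

Let $\g=E_7$. Then $\cJ$ is the Albert algebra, $L$ has semisimple part
$E_6$, and $M$ has type $F_4$. We transport roots and weights from $\ft$ to
$\kappa\ft$ and omit $\kappa$ from the notation. Thus $\gamma_k=c_k$, and
$\sigma$ acts on the Cartan subspace as $-1$ on $\fa$ and as $1$ on its
orthogonal complement.

\subsection{Two commuting copies of $\mathfrak{sl}_3$}

Consider the four roots
\begin{align*}
\phi_1&=\alpha_1+\alpha_2+\alpha_3+\alpha_4,&
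\phi_2&=\alpha_3+\alpha_4+\alpha_5+\alpha_6,\\
\psi_1&=\alpha_1+\alpha_3+\alpha_4+\alpha_5,&
\psi_2&=\alpha_2+\alpha_4+\alpha_5+\alpha_6 .
\end{align*}
We have $\langle\phi_1,\phi_2\rangle=\langle\psi_1,\psi_2\rangle=-1$ and
$\langle\phi_i,\psi_j\rangle=0$. By the table,
$\phi_k(\lambda)=a_k-a_{k+1}$ and $\psi_k(\lambda)=b_k-b_{k+1}$. The roots
$c_1,c_2,c_3$ have coefficient strings $2234321$, $0112221$ and $0000001$.
Hence $\phi_k+\psi_k=c_k-c_{k+1}$, and $\phi_k-\psi_k$ is orthogonal to
$\fa$. It follows that $\sigma\phi_k=-\psi_k$.

Let $\mathfrak s\cong\mathfrak{sl}_3$ be the subalgebra with simple roots
$\phi_1,\phi_2$. It commutes with $\sigma\mathfrak s$. Define a linear map
$\iota$ from Hermitian $3$ by $3$ matrices to $\cJ$ by $\iota(1)=c$, and by
$\iota(A)=A-\sigma A$ for traceless $A\in\mathfrak s$. It sends the diagonal
matrix units to the $c_k$. It also intertwines conjugation by $g\in SU(3)$
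with the action of $g\,\sigma(g)\in M$. Therefore $\iota$ preserves
eigenvalues. The component of $\lambda$ in $\mathfrak s$ is the traceless
part of $\diag(a)$, and the rest of $\lambda$ commutes with $\mathfrak s$.
So \eqref{eq:top} gives
\[
2\pi(g\lambda)=\iota\bigl(g\diag(a)g^{-1}+\diag(b)\bigr).
\]
Thus every point of $\Horn(a,b)$ occurs in Theorem~\ref{th:jordan}.

\subsection{Real cycles and Schubert varieties}

The orbit $Y=L\cdot c_1$ is the complex Cayley plane, of complex dimension
$16$; see \cite{IM}. Its torus-fixed points are the $27$ roots $\mu$ with
$\mu(c)=2$. Call the height of $c_1-\mu$ the \emph{depth} of $\mu$. Let
$Y_\mu$ be the Schubert variety whose fixed points are the $\mu'\le\mu$. Its
complex codimension is the depth of $\mu$. Its projection to the Cartan
subspace is the convex hull of its fixed points. Consequently, if $\eta$ is
dominant for $E_6$, then
\begin{equation}\label{eq:schubert}
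\langle\eta,y\rangle\le\mu(\eta)\qquad\text{for all }y\in Y_\mu .
\end{equation}

For $k=1,2,3$, let $P_k\subset Y$ be the set of primitive idempotents in
$\cJ_{c_1+\dots+c_k}$. Thus $P_1$ is a point, $P_2$ is an $8$-sphere, and
$P_3$ is the octonionic projective plane, of real dimension $16$.

\begin{lemma}\label{lem:meet}
If $\mu$ has depth $4(k-1)$, then $P_k$ meets $gY_\mu$ for every $g\in L$.
\end{lemma}

\begin{proof}
This is clear for $k=1$. For $k=2,3$, we show that the intersection number
$n_\mu=[P_k]\cdot[Y_\mu]$ is nonzero.

First, $[P_k]\ne0$ in the rational homology of $Y$. The manifold
$P_3=M\cdot c_1$ is isotropic for the Kirillov form, since $\p$ is
orthogonal to $\Lie M$. It is therefore Lagrangian in $Y$, and its
self-intersection number is $\pm\chi(P_3)=\pm3$. Next, the centralizer of
$c_3=\alpha_7$ in $L$ is the standard Levi subgroup of type $D_5$ on the
nodes $1,\dots,5$. The orbit $Q$ of $c_1$ under this subgroup is a quadric
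of complex dimension $8$. It contains $P_2$ as a Lagrangian submanifold, of
self-intersection $\pm2$. Since $Q$ is a closed union of Schubert cells, its
homology injects into that of $Y$. So in both cases the $n_\mu$ of the
given depth are not all zero.

Second, the hyperplane class vanishes on $P_k$, because $H^2(P_k)=0$. By
Chevalley's formula, its product with $[Y_{\mu'}]$ is the sum of the
$[Y_\mu]$ over the $\mu$ covered by $\mu'$. Hence, for every $\mu'$ of depth
$4(k-1)-1$, the numbers $n_\mu$ for the $\mu$ covered by $\mu'$ add up to
zero. There is one weight of depth $3$, and it covers both weights of depth
$4$. In terms of the fundamental weights of $E_6$, the weights of depth $8$
are
\[
-\omega_1+\omega_6,\qquad \omega_1-\omega_3+\omega_5-\omega_6,\qquad
\omega_3-\omega_5 .
\]
The weight $\omega_1-\omega_3+\omega_6$ covers the first two, and
$\omega_3-\omega_4+\omega_5-\omega_6$ covers the last two. In both depths,
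therefore, the $n_\mu$ agree up to sign. So none of them is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{th:jordan} for $E_7$}

Let $\eta$ be dominant for $E_6$ and let $Z\in L\cdot\eta$. After
conjugating by $M$, we have $2\pi(Z)=\sum t_kc_k$ with $t_1\ge t_2\ge t_3$.
Write $Z=g\eta$. For $y\in P_k$, the numbers $\langle c_l,y\rangle$ are
nonnegative, add up to $2$, and vanish for $l>k$. Hence
$\langle Z,y\rangle=\langle\pi(Z),y\rangle\ge t_k$. Choosing
$y\in P_k\cap gY_\mu$ and using \eqref{eq:schubert}, we get
\begin{equation}\label{eq:depth}
t_k\le\mu(\eta)\qquad\text{for every $\mu$ of depth }4(k-1).
\end{equation}
The longest element of the Weyl group of $E_6$ exchanges depths $d$ and
$16-d$. So \eqref{eq:depth}, applied to $-Z$, gives $t_{4-k}\ge\mu(\eta)$
for every $\mu$ of depth $16-4(k-1)$.

Now take $\eta=\lambda$. For $1\le i,j\le3$, the weight
\[
\mu_{ij}=c_1-\sum_{l<i}\phi_l-\sum_{l<j}\psi_l
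\]
is obtained from $c_1$ by reflections in the $\phi_l$ and $\psi_l$. It has
depth $4(i+j-2)$, and $\mu_{ij}(\lambda)=a_i+b_j$. We conclude that
\[
t_{i+j-1}\le a_i+b_j\quad(i+j\le4),\qquad
t_{i+j-3}\ge a_i+b_j\quad(i+j\ge4).
\]
Together with \eqref{eq:trace}, these are all of Horn's conditions for
$3$ by $3$ matrices. Hence $t\in\Horn(a,b)$. \qed

\section{Further matrix problems}\label{sec:more}

\subsection{Real and quaternionic Grassmannians}

\begin{corollary}\label{cor:square}
Let $\g$ be $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n+1}$, and let
$\lambda$ and $\nu$ be dominant. Then $\nu\in\cO_\lambda+\cO_\lambda$ if and
only if
$\sum_{k\in K}\nu_k\le\sum_{i\in I}\lambda_i+\sum_{j\in J}\lambda_j$
for all $m\le n$ and $(I,J,K)\in\LR^n_m$.
\end{corollary}

\begin{proof}
For $\mathfrak{sp}_{2n}$ this is (b)$\Leftrightarrow$(d) of
Theorem~\ref{th:main}, since $-\cO_\lambda=\cO_\lambda$. For
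$\mathfrak{so}_{2n+1}$, the inequalities are among Horn's inequalities in
the standard representation, so they are necessary. Conversely, a symplectic
solution, padded with a zero row and column, gives Hermitian matrices of
size $2n+1$ with the required spectra. By \cite{BK}, three adjoint orbits of
$SO(2n+1)$ contain elements with sum zero if and only if the corresponding
orbits of $SU(2n+1)$ do.
\end{proof}

\begin{corollary}\label{cor:grass}
Let $\lambda_1\ge\dots\ge\lambda_n\ge0$. In each of the following cases,
consider the matrices whose complex eigenvalues are $\pm\sqrt{-1}\lambda_i$,
with an additional $0$ in case \textup{(i)}, and split the rows and columns
after the first $p$. The possible singular values of the off-diagonal block
are the solutions of \eqref{eq:main} with $r=p$, where:
\begin{itemize}
\item[(i)] for real skew-symmetric matrices of size $2n+1$, with $p\le n$,
we take $a_i=b_i=\lambda_i$;
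\item[(ii)] for quaternionic skew-Hermitian matrices of size $n$, with
$2p\le n$, we take $a_i=\lambda_{2i-1}$ and $b_i=\lambda_{2i}$.
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition~\ref{pr:OS}, $s$ occurs exactly when
$\nu\in\cO_\lambda+\cO_\lambda$, where $\nu$ is the list $2s$ in case (i),
or that list with every entry repeated in case (ii), padded with zeros.
Corollary~\ref{cor:square} then gives the necessity of \eqref{eq:main},
directly in case (i) and through Lemma~\ref{lem:FFLP} in case (ii).

Conversely, \eqref{eq:main} gives matrices with $2C\le A+B$ and spectra
$s,a,b$. Let $D$ be the diagonal matrix of the unused $\lambda_i$. In the two
cases we have, respectively,
\begin{gather*}
2(C\oplus0)\le(A\oplus D)+(B\oplus D),\\
2(C\oplus C\oplus0)\le(A\oplus B\oplus D)+(B\oplus A\oplus D).
\end{gather*}
These imply the inequalities of Corollary~\ref{cor:square}.
\end{proof}

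\begin{remark}\label{rem:even}
Case (i) fails in even size. If $Z$ is an orthogonal complex structure and
$p=2$, the two singular values of the off-diagonal block are equal, so one
of them cannot be decreased alone. For $p=2$ the answer is still given by
the fourth row of the table, where the ordinary singular values are
$s_1\pm s_2$. We do not know a similar reduction for general $p$.
\end{remark}

\subsection{The Hermitian part of a matrix}

Put $\operatorname{Re}Z=\frac12(Z+Z^*)$. Fan and Hoffman \cite{FH} showed
that the $k$-th eigenvalue of $\operatorname{Re}Z$ is at most the $k$-th
singular value of $Z$. The argument of Section~\ref{sec:dom} yields all the
remaining constraints. Write $x^\pm=\max(\pm x,0)$.

\begin{theorem}\label{th:real}
Let $\tau_1\ge\dots\ge\tau_n\ge0$ and $x_1\ge\dots\ge x_n$. The following
are equivalent:
\begin{itemize}
\item[(a)] There is a complex $n$ by $n$ matrix $Z$ with singular values
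$\tau$ such that $\operatorname{Re}Z$ has eigenvalues $x$.
\item[(b)] There is a complex symmetric matrix with these properties.
\item[(c)] For all $m\le n$ and all $(I,J,K)\in\LR^n_m$,
\[
\sum_{i\in I}x^+_{n+1-i}+\sum_{j\in J}x^-_j\le\sum_{k\in K}\tau_{n+1-k}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Apply the theorem of \cite{Fu2} to $-A$, $-B$ and $-C$. It shows that (c) is
equivalent to the existence of Hermitian matrices, or of real symmetric
ones, with spectra $(x_i^+)$, $(x_i^-)$ and $\tau$, such that $A+B\le C$.

Let $X=\diag(x)$. Let $E$ be the diagonal matrix with entries $1$ where
$x_i\ge0$ and $-1$ elsewhere, so that $EX\ge0$. Let
$\Pi(H)=\frac12(H+EHE)$ be the block diagonal part of $H$. We first check
that (c) is equivalent to the following statement, with either a Hermitian
or a real symmetric $H$:
\begin{equation}\label{eq:pinch}
EX\le\Pi(H)\quad\text{for some $H$ with spectr}\text{um $\tau$.}
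\end{equation}
Given $A+B\le C$, write $A=uu^*$ and $B=vv^*$, where $u^*u$ and $v^*v$ are
the two diagonal blocks of $EX$. The Gram matrix of $[u\ v]$ has block
diagonal part $EX$ and the spectrum of $A+B$. Raising its eigenvalues to
$\tau$ gives $H$, which is real if $A$ and $B$ are. Conversely, write $H$ as
the Gram matrix of $[u\ v]$. Then $C=uu^*+vv^*$ has spectrum $\tau$, and
lowering the eigenvalues of the two summands gives $A$ and $B$.

Assume (a), with $\operatorname{Re}Z=X$. The matrix $EZ$ has singular values
$\tau$. By \cite{FH}, $\operatorname{Re}(EZ)\le H$ for some $H$ with
spectrum $\tau$. Since $\Pi(\operatorname{Re}(EZ))=EX$, we obtain
\eqref{eq:pinch}, and hence (c).

Now assume \eqref{eq:pinch} with a real $H$. We prove (b) by induction on
$n$. Let $t\in[0,1]$ be minimal such that $EX\le t\,\Pi(H)$ for some real
symmetric $H$ with spectrum $\tau$. If $t=0$, then $X=0$ and
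$Z=\sqrt{-1}H$ will do. Otherwise, apply the separation argument of
Lemma~\ref{lem:split} to the cone of real block diagonal positive
semidefinite matrices, with $H$ moving in its orthogonal orbit. It gives a
nonzero matrix $y\ge0$, commuting with $E$ and with $H$, such that
$y\,(t\,\Pi(H)-EX)=0$.

The range $W$ of $y$ is invariant under $E$ and $H$, and $EX=t\,\Pi(H)$ on
$W$. In particular $W$ is invariant under $X$. Choose $\theta$ with
$\cos\theta=t$. Let $\Delta$ act as $e^{\sqrt{-1}\theta/2}$ where $E=1$, and
as $\sqrt{-1}\,e^{-\sqrt{-1}\theta/2}$ where $E=-1$. On $W$, the matrix
$\Delta H\Delta$ is complex symmetric and has the same singular values as
$H$. Its off-diagonal blocks are purely imaginary, so its Hermitian part is
$tE\,\Pi(H)=X$. On $W^\perp$ we still have $EX\le\Pi(H)$, and the inductive
hypothesis applies. The direct sum of the two matrices proves (b). Finally,
(b) implies (a) trivially.
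\end{proof}

\end{document}
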